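\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\eps}{\varepsilon}

\title{Aliasing structure and exact projectivity of\\ quaternary code designs of arbitrary fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-level designs built from quaternary codes (QC) can have higher resolution and projectivity than regular designs. Their aliasing structure has been worked out largely one fraction at a time, and a formula for their projectivity has been available only for quarter fractions. We determine all words and aliasing indices of a QC design of any fraction, through a single formula involving the rank of a binary matrix. We then find the exact projectivity of every nondegenerate QC design. This yields the maximum projectivity of one-eighth and one-sixteenth fraction QC designs for all run sizes from 16 onward. For every smaller fraction it yields the maximum, in terms of optimal binary linear codes, beyond an explicit run size. A sharp inequality shows that maximum projectivity and maximum resolution eventually conflict.
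\end{abstract}

\section{Introduction and preliminaries}\label{sec1}

When an experiment has many factors, only a fraction of the level combinations can be run. Regular fractions, which are specified by defining relations, are customarily ranked by resolution \cite{BH} and aberration \cite{FH}. Both criteria extend to nonregular fractions \cite{DT,TD}, and for these projectivity \cite{BT} becomes a separate, third criterion. Nonregular designs can do better than regular ones, but their properties are harder to calculate; see \cite{XPW} for a survey.

Quaternary codes (QC), whose binary images include some of the best known nonlinear codes \cite{HKCSS}, were brought into design theory by Xu and Wong \cite{XW}. Phoa and Xu \cite{PX} found the words and the projectivity of quarter fraction QC designs. Zhang, Phoa, Mukerjee and Xu \cite{ZPMX} used a trigonometric representation to find the words of one-eighth and one-sixteenth fractions. They also gave upper bounds on the projectivity of one-sixteenth fractions and showed these to be attained for 8 to 14 factors. They noted the difficulty of obtaining such bounds for one-eighth fractions, and they proposed the theory of projectivity and the treatment of more highly fractionated designs as open problems.

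Subsequently, Phoa, Mukerjee and Xu \cite{PMX} constructed one-eighth and one-sixteenth fractions of high resolution for any number of factors. Phoa \cite{P} gave rules for generating the wordlengths and aliasing indices of general $4^{-k}$ fractions and applied them to the fraction $1/64$. Those rules express an aliasing index through a count of odd entries, which does not determine it in general (Example \ref{ex2} below). Mukerjee and Tang \cite{MT} found minimum aberration QC designs close to saturation. For an arbitrary QC, the wordlength pattern and the strength are known from the MacWilliams identities \cite{HKCSS,CKS}, but these do not give the individual aliasing indices or the projectivity.

The present paper addresses both of the open problems just mentioned. Theorem \ref{th1} extends the main theorem of \cite{ZPMX} to every fraction, with no restriction on the code, and identifies the words themselves. Theorem \ref{th5} gives the exact projectivity for every fraction; to our knowledge, only its quarter fraction case \cite{PX} was known. As a consequence, the projectivity bounds of \cite{ZPMX} are shown to be sharp for all run sizes from 16 onward, and their sharp analogs are found for one-eighth fractions and, for large run sizes, for all smaller fractions.

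Sections \ref{sec2} and \ref{sec3} describe the aliasing structure of designs in $2^{2n}$ and $2^{2n+1}$ runs. Projectivity and its relation to resolution are studied in Section \ref{sec4}. Section \ref{sec5} lists what remains open, and the longer proofs are collected in the Appendix.

We close this section with the basic definitions. Let $D$ be a design with $N$ runs and $q$ factors at levels $\pm1$. For a nonempty set $S$ of factors, let $J(S;D)$ be the sum, over the runs, of the product of the levels of the factors in $S$. The \emph{aliasing index} of $S$ is $|J(S;D)|/N$. If it is positive, $S$ is a \emph{word} of length $\#S$, and if it is 1, the word is \emph{complete}. If the shortest words have length $r$ and their largest aliasing index is $\rho$, then the \emph{resolution} is $R(D)=r+1-\rho$. The \emph{wordlength pattern} is $(A_1,\ldots,A_q)$, where $A_j$ is the sum of the squared aliasing indices of the words of length $j$. A \emph{minimum aberration} (MA) design minimizes it lexicographically.

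Call $S$ \emph{deficient} if some level combination of its factors occurs in no run. The \emph{projectivity} $p(D)$ is one less than the smallest size of a deficient set. Every complete word is deficient.

\section{Quaternary code designs in $2^{2n}$ runs}\label{sec2}

\subsection{The fractions $2^{-2k}$}

Let $P$ be an $n\times k$ matrix over $Z_4$, where $n,k\ge1$, and put $m=n+k$. Let $C\subset Z_4^m$ be the code spanned by the rows of $G=[P\ \ I_n]$. Applying the Gray map
\begin{equation}\label{gray}
0\to(1,1),\qquad 1\to(1,-1),\qquad 2\to(-1,-1),\qquad 3\to(-1,1)
\end{equation}
to every codeword gives a $2^{(2n+2k)-2k}$ QC design $D$. The two factors arising from position $j$ are denoted by $F_{j1}$ and $F_{j2}$. The cases $k=1$ and $k=2$ are those of \cite{PX} and \cite{ZPMX}.

A \emph{dual vector} is a member of $C^\perp=\{w\in Z_4^m: w\cdot c=0\mbox{ for all }c\in C\}$. The dual vectors are
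\begin{equation}\label{dual}
w=(x,-Px)=(g_1\cdot x,\ldots,g_m\cdot x),\qquad x\in Z_4^k,
\end{equation}
where $g_1,\ldots,g_k$ are the unit vectors and $g_{k+1},\ldots,g_m$ are the rows of $-P$.

For $s\in Z_4^m$, let $T(s)$ be the set of positions where $s$ is odd and $U(s)$ the set where it equals 2. We call $s$ \emph{even} if $T(s)$ is empty and \emph{odd} otherwise. Write $|s|$ for the number of nonzero entries of a vector, and $\ell(s)=\#T(s)+2\#U(s)$ for the Lee weight. Let $S(s)$ be the set of factors at which the Gray image of $s$ equals $-1$. Every set of factors is $S(s)$ for exactly one $s$, and $\#S(s)=\ell(s)$. Both $s$ and $S(s)$ are said to be of \emph{type} $(T(s),U(s))$. Thus a set of type $(T,U)$ has one factor from each position in $T$ and both factors from each position in $U$.

Binary vectors will be identified with their supports. Let $K$ be the null space of $G$ mod 2. It is a binary linear code of length $m$ and dimension $k$, and
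\[
K=\{b\in\{0,1\}^m: 2b\in C^\perp\}=\{T(w):w\in C^\perp\}.
\]
For $T\in K$, define
\[
K_T=\{b\in K: b\subset T\},\qquad H_T=\{h\in K_T: h\cdot b=0 \bmod 2\mbox{ for all }b\in K_T\}.
\]
Each $h\in H_T$ has even weight, as it is orthogonal to itself. Let $G_T$ consist of the columns of $G$ indexed by $T$, reduced mod 2, and let a prime denote transpose. The following result is proved in the Appendix.

\begin{theorem}\label{th1}
Let $T,U$ be disjoint sets of positions, not both empty.
\begin{itemize}
\item[(a)] If no dual vector is of type $(T,U)$, then $D$ has no word of this type.
\item[(b)] Let $w$ be a dual vector of type $(T,U)$, and put $t=\#T$, $\kappa=\dim K_T$, $\eta=\dim H_T$. Then the words of type $(T,U)$ are the sets $S(w+2z)$, where $z\subset T$ and
\begin{equation}\label{lin}
z\cdot h=|h|/2 \pmod 2\qquad\mbox{for all }h\in H_T.
\end{equation}
There are $2^{t-\eta}$ of them. Each has length $\ell(w)$ and aliasing index
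\begin{equation}\label{rho}
\rho_T=2^{-(t-\kappa-\eta)/2}=2^{-\operatorname{rank}(G_TG_T')/2},
\end{equation}
the rank being taken mod 2.
\end{itemize}
\end{theorem}

The dual vectors of the same type as $w$ are the $2^\kappa$ vectors $w+2b$ with $b\in K_T$. Hence each nonzero dual vector $w$ accounts for $1/\rho_{T(w)}^2$ words of length $\ell(w)$. In particular, $A_j$ is the number of dual vectors of Lee weight $j$, in agreement with the MacWilliams identities.

To evaluate (\ref{rho}), note that $K_T$ is isomorphic to the space of binary $k$-vectors $y$ with $g_j\cdot y=0$ mod 2 for all $j\notin T$. Moreover, $\eta$ is the nullity, on this space, of the bilinear form $\sum_{j\in T}g_jg_j'$ mod 2. So only linear algebra in dimension $k$ is required, whatever the run size.

\begin{example}\label{ex1}
Let $k=2$. The three nonzero even $x$ in (\ref{dual}) give three complete words. For odd $x$ we have $\kappa=1$ and $\rho_T=2^{-\fl{(t-1)/2}}$, with one exception. The exception occurs when both entries of $x$ are odd and no row of $P$ has two odd entries. Then $K_T$ is spanned by two disjoint vectors, of weights $t_1$ and $t_2$ say, and $\rho_T=2^{-\fl{(t_1-1)/2}-\fl{(t_2-1)/2}}$. This recovers Theorem 2 of \cite{ZPMX}, the exception being its case (d1).
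\end{example}

\begin{example}\label{ex2}
Let $k=3$ and $x=(1,1,1)$, and let the rows of $P$ be
\begin{center}
\begin{tabular}{rl}
(i) & 100, 010, 001, 111, 111;\\
(ii) & 100, 100, 010, 001, 111;\\
(iii) & 100, 010, 001, 111, 111, 110, 101.
\end{tabular}
\end{center}
In each case $Px$ has five odd entries and $t=8$. However, $(\kappa,\eta)$ equals $(3,3)$, $(3,1)$ and $(1,1)$, so the aliasing indices are $1/2$, $1/4$ and $1/8$. A rule based only on $x$ and the number of odd entries of $Px$ therefore needs side conditions.
\end{example}

The shortest words behave more simply. From now on, $d$ denotes the minimum weight of $K$ and $r$ the minimum Lee weight of a nonzero dual vector. By Theorem \ref{th1}, $r$ is the length of the shortest words of $D$.

\begin{theorem}\label{th2}
We have $d\le r\le 2d$. If $r=2d$, then $R(D)=r$. If $r<2d$, then
\[
R(D)=r+1-2^{-\fl{(\tau-1)/2}},
\]
where $\tau$ is the least number of odd entries in a dual vector of Lee weight $r$.
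\end{theorem}

\begin{proof}
Nonzero even dual vectors give complete words, and their least Lee weight is $2d$. An odd dual vector $w$ has $\ell(w)\ge\#T(w)\ge d$. This proves the first two claims.

Let $r<2d$ and $\ell(w)=r$. Then $T=T(w)$ has size $t$ with $0<t<2d$, so it is not a disjoint union of two nonzero members of $K$. Hence $K_T=\{0,T\}$ and $\kappa=1$, while $\eta$ is 1 for even $t$ and 0 for odd $t$. Now apply (\ref{rho}).
\end{proof}

\subsection{The fractions $2^{-(2k-1)}$}

As in \cite{ZPMX}, we obtain the remaining fractions by deleting one of the first $2k$ factors. The map $c\to-c$ preserves $C$ and interchanges $F_{j1}$ with $F_{j2}$ for every $j$, and the columns of $P$ may be reordered. So it suffices to delete $F_{11}$. This gives a $2^{(2n+2k-1)-(2k-1)}$ QC design $D^{(1)}$.

\begin{theorem}\label{th3}
Of the $2^{t-\eta}$ words in Theorem \ref{th1}(b), the design $D^{(1)}$ retains none if $1\in U$, exactly half if $1\in T$, and all otherwise. Their lengths and aliasing indices are unchanged, and no new words arise.
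\end{theorem}

\begin{proof}
The words of $D^{(1)}$ are the words of $D$ that avoid $F_{11}$. The interchange above permutes the words of each type. If $1\in T$, it matches those containing $F_{11}$ with those avoiding it.
\end{proof}

\section{Quaternary code designs in $2^{2n+1}$ runs}\label{sec3}

We use the branching construction of \cite{PX,ZPMX}. Append an arbitrary row to $P$, and let $\tilde D$ and $\tilde D^{(1)}$ be the designs given by the enlarged matrix. Put $F_0=F_{m+1,1}$. Keep the runs of $\tilde D$ in which $F_0=1$, that is, those whose codeword ends in 0 or 1, and drop $F_0$. The result is a $2^{(2n+2k+1)-2k}$ QC design $D_0$. Deleting $F_{11}$ as well gives a $2^{(2n+2k)-(2k-1)}$ QC design $D_0^{(1)}$.

For $k=2$, the words of these designs are tabulated in \cite{ZPMX} for each choice of the added row. The next result, combined with Theorems \ref{th1} and \ref{th3}, gives them for every $k$.

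\begin{theorem}\label{th4}
The map $S\to S\setminus\{F_0\}$ is a bijection from the words of $\tilde D$ to those of $D_0$, and from the words of $\tilde D^{(1)}$ to those of $D_0^{(1)}$. It preserves aliasing indices.
\end{theorem}

\begin{proof}
The retained runs have indicator $(1+F_0)/2$. So, for $F_0\notin S$,
\[
J(S;D_0)=\tfrac12\{J(S;\tilde D)+J(S\cup\{F_0\};\tilde D)\}.
\]
The sets $T$ in the types of $S$ and $S\cup\{F_0\}$ differ exactly in position $m+1$. The unit vector at this position is not in the null space of the enlarged generator matrix mod 2. Hence, by Theorem \ref{th1}(a), at most one of $S$ and $S\cup\{F_0\}$ is a word of $\tilde D$, and $\{F_0\}$ is not a word. Since $D_0$ has half as many runs as $\tilde D$, the claim for $D_0$ follows. Restricting to sets that avoid $F_{11}$ gives the claim for $D_0^{(1)}$.
\end{proof}

\section{Results on projectivity}\label{sec4}

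\subsection{The exact value}

Call $P$ \emph{nondegenerate} if each of its columns has an odd entry, or equivalently if $d\ge2$. If column $j$ of $P$ is even, then $F_{j1}$ and $F_{j2}$ are identical in $D$.

For a nonzero dual vector $w$, put $\eps(w)=|w|$ if $w$ is even and $\eps(w)=|w|-1$ if $w$ is odd. Define
\[
e=\min\{\eps(w): w\in C^\perp,\ w\ne0\},\qquad
e^{(1)}=\min\{\eps(w): w\in C^\perp,\ w\ne0,\ w_1\ne2\}.
\]

\begin{theorem}\label{th5}
Let $P$ be nondegenerate. Then:
\begin{itemize}
\item[(a)] $p(D)=2e-1$. Equivalently, $p(D)=2d-1$ if $r>d$, and $p(D)=2d-3$ if $r=d$.
\item[(b)] $p(D^{(1)})=2e^{(1)}-1$.
\item[(c)] $p(D_0)=\frac12\{p(D)+p(\tilde D)\}$ and $p(D_0^{(1)})=\frac12\{p(D^{(1)})+p(\tilde D^{(1)})\}$.
\end{itemize}
Moreover, with $N=4^n$, every level combination of any $p=p(D)$ factors of $D$ occurs at least $N/2^{p+2}$ times. For $D^{(1)}$ and $p=p(D^{(1)})$, the corresponding bound is $N/2^{p+3}$.
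\end{theorem}

The proof is in the Appendix. The design $D$ has a complete word of length $2d$, which forces $p(D)\le2d-1$. Part (a) says that all the other words together, although they may be only half as long, lower this bound by at most two.

\begin{example}\label{ex3}
For odd $j\ge3$, the quaternary Kerdock and Preparata codes of length $2^j$ are free and dual to each other. Their minimum Lee weights are $2^j-2^{(j-1)/2}$ and 6, and their reductions mod 2 have minimum weights $2^{j-1}$ and 4 \cite{HKCSS}. By Theorem \ref{th5}(a), the Kerdock design has projectivity exactly 7, and the Preparata design, in $2^{j+1}$ factors, has projectivity exactly $2^j-1$. For $j=3$ both are the Nordstrom--Robinson design studied in \cite{X}.
\end{example}

\subsection{Maximum projectivity}

By a QC design of fraction $2^{-f}$ we mean any $D$ or $D_0$ with $f=2k$, or any $D^{(1)}$ or $D_0^{(1)}$ with $f=2k-1$. Degenerate $P$ is allowed. Let $d^*(m,k)$ be the largest minimum weight of a binary linear code of length $m$ and dimension $k$. Put
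\[
E_3(n)=\fl{4(n+1)/5},\qquad E_f(n)=d^*\bigl(n+\fl{f/2},\fl{f/2}\bigr)\quad(f\ge4),
\]
so that $E_4(n)=\fl{2(n+2)/3}$. Let $n_3=n_4=2$, let $n_f=3f/2$ for even $f\ge6$, and let $n_f=50f$ for odd $f\ge5$.

\begin{theorem}\label{th6}
\textup{(a)} For all $n,k\ge1$, the maximum projectivity of a $2^{(2n+2k)-2k}$ QC design is either $2d^*(n+k,k)-1$ or $2d^*(n+k,k)-3$.

\textup{(b)} For $f\ge3$ and $n\ge n_f$, the maximum projectivity of a QC design of fraction $2^{-f}$ is
\[
2E_f(n)-1\quad\mbox{in }2^{2n}\mbox{ runs},\qquad
E_f(n)+E_f(n+1)-1\quad\mbox{in }2^{2n+1}\mbox{ runs}.
\]
\end{theorem}

The proof, given in the Appendix, exhibits optimal designs for $f=3$ and 4. For $f=4$, the values in (b) are the upper bounds in Theorems 4 and 5 of \cite{ZPMX}, which are therefore attained for every $n\ge2$. Table \ref{tab1} lists the first values, along with those of regular MA designs \cite{CW}. Its first seven columns agree with Tables 5 and 6 of \cite{ZPMX}.

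\begin{table}[ht]
\centering
\caption{Maximum projectivity of QC and regular designs in $N$ runs}\label{tab1}
\medskip
\begin{tabular}{lccccccccccccc}
\hline
$\log_2N$ & 4&5&6&7&8&9&10&11&12&13&14&15&16\\
\hline
$1/8$, QC & 3&4&5&6&7&7&7&8&9&10&11&12&13\\
$1/8$, regular & 3&3&3&4&5&5&6&7&7&7&8&9&9\\
$1/16$, QC & 3&4&5&6&7&7&7&8&9&10&11&11&11\\
$1/16$, regular & 3&3&3&4&5&5&6&7&7&7&7&8&9\\
\hline
\end{tabular}
\end{table}

We shall often use Plotkin's count: in a binary linear code, a position that is not identically zero equals 1 in exactly half of the vectors. This count, and repetition of the simplex code, give
\begin{equation}\label{plot}
2^{k-1}\fl{m/(2^k-1)}\le d^*(m,k)\le 2^{k-1}m/(2^k-1).
\end{equation}
A regular $2^{q-f}$ design has projectivity at most $d^*(q,f)-1$. Thus, as $q$ grows, the best projectivity of a QC design is asymptotic to $4q/5$ for $f=3$ and to $2q/3$ for $f=4$, against $4q/7$ and $8q/15$ for regular designs. For any fixed $f\ge4$, the best QC design of fraction $2^{-f}$ has, up to a bounded difference, the projectivity of the best regular design of fraction $2^{-\fl{f/2}}$ in the same number of factors.

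\subsection{Projectivity versus resolution}

In the tables of \cite{ZPMX}, one design is optimal under all three criteria. The next result shows that this does not persist for any fraction $4^{-k}$, $k\ge2$. The dual codes used in part (b) are made up of simplex codes; see \cite{TS} for related two-weight codes.

\begin{theorem}\label{th7}
Let $k\ge2$, and consider $2^{2m-2k}$ QC designs $D$.
\begin{itemize}
\item[(a)] Every such design satisfies
\begin{equation}\label{trade}
(2^k-1)\{p(D)+1\}+(4^k-2^k)\fl{R(D)}\le4^km.
\end{equation}
\item[(b)] Let $m=\lambda(4^k-2^k)/2+\mu(2^k-1)$ for integers $\lambda,\mu$ with $\lambda>2\mu\ge0$. Then equality holds in (\ref{trade}) for a design with
\[
p(D)=\lambda2^{2k-1}-1,\qquad R(D)=m+\mu+1-2^{1-\lambda2^{2k-3}}.
\]
If $\lambda\le2\mu+2$, then every two-level design of the same size, QC or not, has resolution less than $m+\mu+1$, and every regular one has resolution at most $m+\mu$.
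\item[(c)] For fixed $k$ and all large $m$, no QC design of maximum projectivity has maximum resolution or MA among QC designs.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $g\ne0$ we have $\sum_{x\in Z_4^k}\ell(g\cdot x)=4^k$. So the Lee weights of the dual vectors add up to at most $4^km$, with equality if no $g_j$ is zero. The $2^k-1$ nonzero even dual vectors give complete words, and hence have Lee weight at least $p(D)+1$. The $4^k-2^k$ odd ones have Lee weight at least $r=\fl{R(D)}$.

(b) Choose one vector from each pair $\pm g$ of odd vectors in $Z_4^k$, including the unit vectors. Let $g_1,\ldots,g_m$ consist of $\lambda$ copies of these and $\mu$ copies of each nonzero even vector. The sum of $\ell(g\cdot x)$ over even $g$ is 0 for even $x$ and $2^k$ for odd $x$. Hence every nonzero even dual vector has Lee weight $\lambda4^k/2$, and every odd one has Lee weight $\lambda(4^k-2^k)/2+\mu2^k=m+\mu$. Thus all nonzero members of $K$ have weight $d=\lambda4^{k-1}$, and $m+\mu=2d-(\lambda-2\mu)2^{k-1}$ lies strictly between $d$ and $2d$. Theorems \ref{th2} and \ref{th5}(a) give the stated values, and equality holds at each step of (a).

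By the Bierbrauer--Friedman bound \cite{B,F}, a two-level design with $N$ runs, $q$ factors and no word of length less than $r$ has $N\ge2^q\{1-q/(2r)\}$. For the present size this reads $r\le m+m/(4^k-1)$. Since $m=\mu(4^k-1)+(\lambda-2\mu)(4^k-2^k)/2$, it gives $r\le m+\mu$ when $\lambda\le2\mu+2$.

(c) Take the largest design in (b) with $\lambda=2\mu+1$ and at most $2m$ factors, and add zero rows to $P$ until there are $2m$ factors. The result has $r\ge4^km/(4^k-1)-O(1)$. On the other hand, by Theorem \ref{th6}(a) and (\ref{plot}), a design of maximum projectivity has $p(D)\ge2^km/(2^k-1)-O(1)$. Then (\ref{trade}) forces $r\le m+O(1)$. So for large $m$ it does not maximize $r$, as both of the other criteria require.
\end{proof}

For example, $k=3$, $\lambda=1$, $\mu=0$ gives a $2^{56-6}$ design with resolution $29-2^{-7}$ and projectivity 31. No design of this size reaches resolution 29, and no regular one has projectivity above 27.

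\section{Summary and future work}\label{sec5}

The words, aliasing indices, resolution and projectivity of a QC design have been read off from its dual code, for every fraction and for both kinds of run size. Apart from one-eighth fractions, where the answer is explicit, maximizing projectivity for large run sizes reduces to the classical problem of optimal binary linear codes.

Several questions remain. The thresholds $n_f$ for $f\ge5$ have not been optimized, and we do not know in general which alternative in Theorem \ref{th6}(a) holds when $n<3k$. Theorem \ref{th5} covers the deletion of one factor, and it would be useful to know what happens when several are deleted. Finally, Theorem \ref{th2} evaluates the resolution of any given design, but we have not found the designs of maximum resolution or MA for general $n$ and $k$.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
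\setcounter{lemma}{0}
\section*{Appendix: Proofs of Theorems \ref{th1}, \ref{th5} and \ref{th6}}

Let $i=\sqrt{-1}$ and $N=4^n$. The average of $i^{w\cdot c}$ over $c\in C$ is 1 if $w\in C^\perp$ and 0 otherwise.

\begin{proof}[Proof of Theorem \ref{th1}]
We start from the exponential form of the Gray map used in \cite{ZPMX,MT}. Let $\zeta=\exp(i\pi/4)$, and let $s$ be of type $(T,U)$ with $\#T=t$. Consider the run given by $c\in C$. For $j\in T$, the factor of $S(s)$ at position $j$ has level
\[
\sqrt2\cos\Bigl(\frac\pi4+\frac\pi2s_jc_j\Bigr)=2^{-1/2}\zeta\bigl\{i^{s_jc_j}+(-i)\,i^{(s_j+2)c_j}\bigr\}.
\]
For $j\in U$, the product of the two levels is $i^{2c_j}$. Multiplying over $j$ and averaging over $C$, we get
\[
J(S(s);D)/N=2^{-t/2}\zeta^t\,\Gamma,\qquad
\Gamma=\sum_{b\subset T,\ s+2b\in C^\perp}(-i)^{|b|}.
\]
The vectors $s+2b$, $b\subset T$, are precisely those of type $(T,U)$. This proves (a).

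For (b), write $s=w+2z$ with $z\subset T$. Then $b$ ranges over the coset $z+K_T$. Thus $\Gamma$ is a Gauss sum of a $Z_4$-valued quadratic form, which we evaluate by the usual squaring argument; cf.\ \cite{Br}. Since $|b+h|-|b|=|h|-2|b\cap h|$,
\[
|\Gamma|^2=\sum_{h\in K_T}(-i)^{|h|}\sum_{b\in z+K_T}(-1)^{b\cdot h}
=2^\kappa\sum_{h\in H_T}(-1)^{|h|/2+z\cdot h}.
\]
Any two members of $H_T$ meet in an even number of positions, so $h\to|h|/2$ mod 2 is linear on $H_T$. Hence $|\Gamma|^2$ equals $2^{\kappa+\eta}$ if (\ref{lin}) holds and 0 otherwise. Also, (\ref{lin}) amounts to $\eta$ independent linear equations and has $2^{t-\eta}$ solutions.

Finally, the row space of $G_T$ is the orthogonal complement of $K_T$ within the binary vectors on $T$. It has dimension $t-\kappa$, and the radical of the dot product on it is $H_T$. Therefore $G_TG_T'$ has rank $t-\kappa-\eta$.
\end{proof}

The proof of Theorem \ref{th5} rests on five lemmas. The first supplies the upper bounds.

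\begin{lemma}\label{la1}
Let $P$ be nondegenerate and let $w$ be a nonzero dual vector. Then $D$ has a deficient set of size $2\eps(w)$. If $w_1\ne2$, this set can be chosen to avoid $F_{11}$.
\end{lemma}

\begin{proof}
If $w$ is even, take the complete word $S(w)$. Otherwise $\#T(w)\ge d\ge2$. Choose distinct $j,l\in T(w)$, with $j=1$ if $w_1$ is odd. Prescribe $F_{j2}=-1$, so that $c_j\in\{1,2\}$. Prescribe $F_{l1}=1$ if $w_l=w_j$ and $F_{l2}=1$ otherwise, so that $w_lc_l\in\{0,w_j\}$. At every other position where $w$ is nonzero, set both factors at 1, so that $c$ vanishes there. These $2|w|-2$ conditions force $w\cdot c\in\{w_j,2w_j,3w_j\}$. So no $c\in C$ meets them.
\end{proof}

In the next three lemmas, $S$ is a fixed set of factors of type $(T,U)$. Call a nonzero dual vector $w$ \emph{active} if it vanishes outside $T\cup U$ and has no entry 2 in $T$. Let $\beta(w)$ be the number of its nonzero entries in $T$. If all active vectors are odd, they fall into pairs $\pm w$, and we put
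\[
\Phi=\sum_{\text{active pairs }\pm w}2^{-\fl{(\beta(w)-1)/2}}.
\]

\begin{lemma}\label{la2}
If all active vectors are odd, then every level combination of $S$ occurs in at least $(1-\Phi)N/2^{\#S}$ runs of $D$.
\end{lemma}

\begin{proof}
By (\ref{gray}), a level combination of $S$ prescribes $c_j=z_j$ for $j\in U$ and $c_j\in\{z_j,z_j+1\}$ for $j\in T$, for some $z\in Z_4^m$. The indicators of these conditions are
\[
\frac14\sum_{w_j\in Z_4}i^{w_j(c_j-z_j)}\qquad\mbox{and}\qquad
\frac12\sum_{w_j\in Z_4}i^{w_j(c_j-z_j)}\,\frac{1+i^{-w_j}}2 .
\]
Hence the number of runs in question is
\[
\frac N{2^{\#S}}\sum_w i^{-w\cdot z}\prod_{j\in T}\frac{1+i^{-w_j}}2,
\]
where $w$ ranges over the dual vectors vanishing outside $T\cup U$. The term $w=0$ equals 1, and the other nonzero terms come from active vectors. The term of an active $w$ is a power of $i$ times $\{(1+i)/2\}^{\beta(w)}$, so its real part is at most $2^{-\ce{\beta(w)/2}}$ in absolute value. The terms of $w$ and $-w$ are conjugate, and $1-\ce{\beta/2}=-\fl{(\beta-1)/2}$.
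\end{proof}

\begin{lemma}\label{la3}
Let $E$ be an integer with $\#S\le2E-1$. Suppose $\eps(w)\ge E$ for every nonzero dual vector vanishing outside $T\cup U$. Then all active vectors are odd and $\Phi\le3/4$.
\end{lemma}

\begin{proof}
Put $\delta=E-\#U$, so that $\delta\ge1$ and $\#T\le2\delta-1$. An even active vector would vanish outside $U$ and have $\eps(w)<E$. So every active $w$ is odd, and $\beta(w)\ge\delta+1$ because $|w|\ge E+1$.

Every nonzero $h\in K$ contained in $T\cup U$ has $|h|=\eps(2h)\ge E$, and hence has at least $\delta$ ones in $T$. So restriction to $T$ maps the members of $K$ contained in $T\cup U$ injectively onto a linear code $L$ whose nonzero weights are at least $\delta$. Let $M=\#L$. Plotkin's count gives
\begin{equation}\label{ex0}
\sum_{b\in L,\,b\ne0}(|b|-\delta)\le\tfrac12M(2\delta-1)-(M-1)\delta=\delta-\tfrac12M.
\end{equation}

Define the \emph{trace} of an active $w$ to be $b=T(w)\cap T\in L$. By injectivity, another active vector with trace $b$ agrees with $w$ mod 2. So it equals $w+2h$, where $h\in K$, $h\subset T\cup U$ and $h\cap T\subset b$. As $|b|<2\delta$, the only members of $L$ contained in $b$ are 0 and $b$. Hence $h=0$ or $h=T(w)$, and $w+2h=\pm w$. Thus distinct active pairs have distinct traces, each of weight at least $\delta+1$. By (\ref{ex0}),
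\[
\Phi\le\min(M-1,\ \delta-M/2)\,2^{-\fl{\delta/2}}.
\]
This is at most $1/2$ if $M\le2$. If $M\ge4$, it is at most $(\delta-2)2^{-\fl{\delta/2}}$, whose maximum is $3/4$, attained at $\delta=5$.
\end{proof}

After a factor is deleted, dual vectors with $w_1=2$ may have small weight, and a finer count is needed.

\begin{lemma}\label{la4}
Let $P$ be nondegenerate, let $1\in T$, and let $E$ be an integer with $\#S\le2E-1$. Suppose $\eps(w)\ge E$ for every nonzero dual vector with $w_1\ne2$. Then all active vectors are odd and $\Phi\le7/8$.
\end{lemma}

\begin{proof}
Put $\delta=E-\#U\ge1$ and $T_*=T\setminus\{1\}$, so that $\#T_*\le2\delta-2$. As before, active vectors are odd. Write
\[
\gamma_0=2^{-\fl{\delta/2}},\qquad\gamma_1=2^{-\fl{(\delta-1)/2}}.
\]
For $j=0,1$, let $K^j$ consist of the members of $K$ contained in $T\cup U$ with first entry $j$, and let $L_j$ be the set of their restrictions to $T_*$. Nonzero members of $K^0$ have at least $\delta$ ones in $T_*$. So restriction is injective on each $K^j$, and $L_1$ is empty or a coset of $L_0$, possibly $L_0$ itself. Let $M=\#L_0$, and let $m_0$ be the number of positions of $T_*$ at which $L_0$ is identically zero. Plotkin's count gives
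\begin{equation}\label{exs}
\sum_{h\in L_0,\,h\ne0}(|h|-\delta)\le\delta-M-\tfrac12m_0M.
\end{equation}
In particular, $M\le\delta$. The trace of an active $w$ now means $T(w)\cap T_*$.

Let $N_0$ be the number of active pairs with $w_1=0$. As in Lemma \ref{la3}, they have distinct traces in $L_0$, of weight at least $\delta+1$. So $N_0$ is at most the right side of (\ref{exs}), and each such pair adds at most $\gamma_0$ to $\Phi$.

Represent every other active pair by its member with $w_1=1$. Call the traces of these representatives \emph{live}, and let $N_1$ be the number of distinct live traces. A live trace $b$ lies in $L_1$ and has $|b|\ge\delta$, with equality only if $w$ has no zero in $U$. Two representatives with trace $b$ differ by $2h$, where $h\in K^0$ and $h\cap T_*\subset b$. Hence
\begin{equation}\label{phi}
\Phi\le N_0\gamma_0+\sum_{b\text{ live}}\phi(b),\qquad \phi(b)=\nu(b)\,2^{-\fl{|b|/2}},
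\end{equation}
where $\nu(b)=\#\{h\in L_0:h\subset b\}$ is a power of 2. We record four facts.

(i) \emph{A live trace $b$ that lies in $L_0$ has $|b|\ge\delta+1$.} Suppose $|b|=\delta$. Let $b$ be the trace of the representative $w$ and the restriction of $h\in K^0$. Then $h\supset U$, since $|h|\ge E$. Both $w$ and $w+2h$ are representatives with trace $b$, so neither has a zero in $U$. Hence $w$ is odd throughout $U$, and $T(w)+h$ is a unit vector in $K$. This contradicts $d\ge2$.

(ii) \emph{If a live trace $b$ contains a nonzero $h\in L_0$, then $|b|\ge\delta+1$ and $b+h$ is not live.} The first claim follows from (i) and $|h|\ge\delta$. The second holds because $|b+h|\le\delta-2$.

(iii) \emph{Distinct $b_1,b_2\in L_1$ satisfy $|b_1|+|b_2|\le2|b_1\cup b_2|-\delta\le3\delta-4$.} This holds because $|b_1+b_2|\ge\delta$.

(iv) \emph{Every live trace has $\phi(b)\le\gamma_1$.} For $\nu(b)=1$ this is clear, and for $\nu(b)=2$ it follows from (ii). Let $\nu=\nu(b)\ge4$, so that $\delta\ge M\ge\nu$. Plotkin's count gives $|b|\ge2\delta(1-1/\nu)$. If $\nu=\delta=4$, then $|b|\ge6$ and $\phi(b)\le1/2=\gamma_1$. In the other cases it suffices to show that $|b|-\delta\ge2\log_2\nu-1$. For $\nu=4$ and $\delta\ge5$, we have $|b|-\delta\ge\ce{\delta/2}\ge3$. For $\nu\ge8$, we have $|b|-\delta\ge\nu-2\ge2\log_2\nu-1$.

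\smallskip
\emph{Case} 1. Let $M=1$. Then $N_0=0$ and there is at most one live trace. Its existence requires $\delta\le2\delta-2$, that is, $\delta\ge2$. So $\Phi\le1/2$.

\smallskip
\emph{Case} 2. Let $M=2$. Then $N_0\le1$, and by (ii) the values $\nu(b)$ of the live traces add up to at most 2. So $\Phi\le3\gamma_0\le3/4$ if $\delta\ge4$.

If $\delta=2$, then $N_0=0$ by (\ref{exs}). The only candidate for a live trace is $T_*$, which has weight 2 and lies in $L_0$. It is excluded by (i), so $\Phi=0$.

If $\delta=3$, then $N_1\le1$ by (iii). Suppose $N_0=N_1=1$, and let $v,w$ be active vectors with $v_1=0$ and $w_1=1$. Then $T_*$ has four positions, $v$ is odd at all of them, and $w$ is odd at three or more. So one of $w\pm v$ vanishes at two or more positions of $T_*$. This vector has first entry 1 and $\eps\le2+\#U<E$, a contradiction. Hence $N_0+N_1\le1$, and $\Phi\le1/2$ by (iv).

\smallskip
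\emph{Case} 3. Let $M\ge4$. If $L_1$ is nonempty, its average weight is at most $(\#T_*+m_0)/2\le\delta-1+m_0/2$. So $N_1\le M-1$ if $m_0\le1$. If $m_0\ge2$, then $N_1\le M$ and $N_0\le\delta-2M$. In either event, (\ref{exs}) gives $N_0+N_1\le\delta-1$. By (\ref{phi}) and (iv), $\Phi\le(\delta-1)\gamma_1$, which is at most $7/8$ for $\delta\ge7$.

There remain $\delta=4,5,6$. Here (\ref{exs}) gives $M=4$, $m_0\le1$ and $N_0\le\delta-4$. Also $N_1\le3$.

Let $\delta=4$, so that $N_0=0$. If $N_1\le1$, then $\Phi\le1/2$ by (iv). If $N_1\ge2$, then all live traces have weight 4 by (iii) and $\nu(b)=1$ by (ii). So $\Phi\le3/4$.

Let $\delta=5$ or 6. Then $(\delta-4)\gamma_0=\gamma_1=1/4$, $\gamma_0\ge1/8$, and each $\phi(b)$ is a power of 2. So (\ref{phi}) gives $\Phi\le7/8$ unless
\[
N_0=\delta-4,\qquad N_1=3,\qquad\phi(b)=1/4\mbox{ for every live }b.
\]
Assume these equalities. Then $m_0=0$ by (\ref{exs}). Let $z$ be the one member of $L_1$ that is not live, so that the live traces are the $z+h$ with $h\in L_0$, $h\ne0$. We claim that $z=0$.

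For $\delta=5$, suppose $z_j=1$. Two members $h_1,h_2$ of $L_0$ equal 1 at $j$, so the live traces $z+h_1$ and $z+h_2$ both vanish at $j$. By (iii), their weights add up to at most $2\cdot7-5=9<2\delta$, which is impossible.

For $\delta=6$, each live trace $z+h$ has $\phi(z+h)>\gamma_0$, and so contains a nonzero member of $L_0$. By (ii), this member must be $h$. Thus $z$ is disjoint from every $h\in L_0$, and $z=0$ because $m_0=0$.

Consequently, the three nonzero members of $L_0$ are live. By (i), the left side of (\ref{exs}) is at least 3, whereas its right side is $\delta-4\le2$. This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{la5}
For any $P$ and any added row,
\[
\max\{p(D),\,p(\tilde D)-1\}\le p(D_0)\le\min\{p(D)+1,\,p(\tilde D)\}.
\]
The same inequalities hold for $D^{(1)}$, $\tilde D^{(1)}$ and $D_0^{(1)}$.
\end{lemma}

\begin{proof}
The factor $F_{m+1,2}$ splits $D_0$ into two halves. On the other factors, these are the Gray images of $C$ and of a translate of $C$. Adding 1 at a position changes its levels $(y_1,y_2)$ into $(y_2,-y_1)$. So both halves have projectivity $p(D)$, which gives $p(D)\le p(D_0)\le p(D)+1$.

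If $S$ is deficient in $D_0$, then $S\cup\{F_0\}$ is deficient in $\tilde D$. Hence $p(\tilde D)-1\le p(D_0)$.

Conversely, let $S$ be deficient in $\tilde D$. Adding twice the last row of the generator matrix permutes the runs of $\tilde D$. It acts by reversing the signs of certain factors, among them $F_0$. So if $F_0\in S$, some missing level combination of $S$ has $F_0=1$. Whether or not $F_0\in S$, it follows that $S\setminus\{F_0\}$ is deficient in $D_0$. Hence $p(D_0)\le p(\tilde D)$.

The argument also applies after $F_{11}$ is deleted, because deleting $F_{11}$ or $F_{12}$ from $D$ gives isomorphic designs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
Lemma \ref{la1} gives $p(D)\le2e-1$ and $p(D^{(1)})\le2e^{(1)}-1$. Lemmas \ref{la2} and \ref{la3}, with $E=e$, give $p(D)\ge2e-1$ and the frequency bound for $D$.

The minimum of $\eps$ over nonzero even dual vectors is $d$. An odd dual vector has $|w|\ge\#T(w)\ge d$, and $|w|=d$ holds if and only if $\ell(w)=d$. So $e=d$ if $r>d$, and $e=d-1$ if $r=d$. This proves (a).

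Next let $S$ avoid $F_{11}$ and have at most $2e^{(1)}-1$ factors. Then $1\notin U$. With $E=e^{(1)}$, Lemma \ref{la3} applies if $1\notin T$, and Lemma \ref{la4} applies if $1\in T$. Lemma \ref{la2} now gives (b) and the frequency bound for $D^{(1)}$.

For (c), the enlarged matrix is also nondegenerate, so $p(D)$ and $p(\tilde D)$ are both odd. By Lemma \ref{la5}, $p(\tilde D)-p(D)$ is 0 or 2, and in each case $p(D_0)$ is the average. The same reasoning applies to $D_0^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th6}]
Every design $D$ has a complete word of length $2d\le2d^*(n+k,k)$. Conversely, an optimal binary code can be written, after permuting positions, as $\{(y,By)\}$ for an $n\times k$ zero-one matrix $B$. Every $P$ congruent to $B$ mod 2 has $d=d^*(n+k,k)\ge2$. Since a degenerate $P$ gives $p(D)\le1$, part (a) follows from Theorem \ref{th5}(a).

For (b), we first treat $2^{2n}$ runs. For even $f$ the upper bound is contained in (a).

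\smallskip
\emph{Case} 1. Let $f=2k$, with $k\ge2$ and $n\ge3k$, and write $d=d^*(n+k,k)$. At $n=3k$, the upper bound in (\ref{plot}) equals $2k+2k/(2^k-1)<2k+2$, and its slope in $n$ is less than 1. Hence $d\le n-k+1$.

Take $P=B+2Q$, where $Q$ is a uniformly random zero-one matrix. If $r=d$, then some dual vector $(x,-Px)$ has the same support as a vector $(y,By)\in K$ of weight $d$, and reduces to it mod 2. Given $y$, there are $2^{|y|-1}$ candidates for $x$ up to sign. For each of them, $Px=Bx+2Qy$ must vanish at the $n-d+|y|$ positions where it is even. As $Qy$ is uniform mod 2, this has probability $2^{-(n-d+|y|)}$. So
\[
\Pr(r=d)\le(2^k-1)2^{d-n-1}<1,
\]
and some $P$ gives $p(D)=2d-1$.

\smallskip
\emph{Case} 2. Let $f=2k+1$, with $k\ge2$ and $n\ge50f$, so that $P$ now has $k+1$ columns. The members of $K$ with first entry 0 form a code of dimension $k$ on $n+k$ positions. Each nonzero one, $b$, gives a complete word $S(2b)$ of $D^{(1)}$. Hence $p(D^{(1)})\le2E-1$, where $E=d^*(n+k,k)$.

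By Case 1, there is a nondegenerate $n\times k$ matrix $P_*$, with code $C_*$, for which $e=E$. Take $P=[u\ \ P_*]$. Its nonzero dual vectors with $w_1=0$ have $\eps(w)\ge E$. For those with $w_1=\pm1$, the values $\eps(w)$ are the numbers of nonzero entries of the members of the coset $(0,-u)+C_*^\perp$.

Choose $y$ uniformly from $Z_4^{n+k}$, and define $u$ by requiring this coset to contain $y$. Then $u$ is uniform on $Z_4^n$, so it is even with probability $2^{-n}$. For each $w\in C_*^\perp$, the count $|y+w|$ is binomial with parameters $n+k$ and $3/4$. By (\ref{plot}), $E\le2(n+k)/3$. Hoeffding's inequality \cite{H}, $\Pr\{\mathrm{Bin}(j,\theta)\le j(\theta-a)\}\le\exp(-2ja^2)$ for $a>0$, therefore gives
\[
\Pr(|y+w|<E)\le\exp\{-(n+k)/72\}<2^{-f}.
\]
Since $4^k2^{-f}+2^{-n}<1$, some odd $u$ gives $e^{(1)}\ge E$. Now apply Theorem \ref{th5}(b).

\smallskip
\emph{Case} 3. Let $f=4$ and $m=n+2\ge4$. Up to sign, the odd vectors of $Z_4^2$ are
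\begin{equation}\label{six}
(1,0),\quad(0,1),\quad(1,1),\quad(1,2),\quad(2,1),\quad(1,3).
\end{equation}
An odd $x$ is orthogonal to exactly one of them. A nonzero even $x$ is orthogonal to exactly two, which are three places apart. Let $g_1,\ldots,g_m$ run cyclically through (\ref{six}). Then $P$ is nondegenerate and
\[
e\ge m-\max\{\ce{m/3},\ \ce{m/6}+1\}=\fl{2m/3}=E_4(n).
\]

\smallskip
\emph{Case} 4. Let $f=3$ and $m=n+2\ge4$. Take $g_1=(1,0)$, and let $g_2,\ldots,g_m$ run cyclically through the last five vectors in (\ref{six}). Again $P$ is nondegenerate. Put $a=\ce{(n+1)/5}$. An odd dual vector has at most $a$ zeros. The only nonzero even dual vector with $w_1\ne2$ comes from $x=(0,2)$ and has at most $a+1$ zeros. So $e^{(1)}\ge n+1-a=E_3(n)$.

For the upper bound, take any $P$ and the five dual vectors given by
\[
x=(0,2),\ (1,0),\ (1,1),\ (1,2),\ (1,3).
\]
For each of them, $\eps(w)$ is the number of nonzero entries among $w_2,\ldots,w_m$. Every $g\in Z_4^2$ is orthogonal to one of these $x$: to the first if the second entry of $g$ is even, and to one of the other four if it is odd. Hence $5e^{(1)}\le4(n+1)$. For nondegenerate $P$, Theorem \ref{th5}(b) gives $p(D^{(1)})\le2E_3(n)-1$.

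Suppose now that $P$ is degenerate. If its second column is even, then $F_{21}=F_{22}$ and $p(D^{(1)})\le1$. If its first column $u$ is even, then $F_{12}$ equals the product of the $F_{j+2,1}F_{j+2,2}$ over all $j$ with $u_j=2$. This gives a complete word containing $F_{12}$. Another complete word, not containing $F_{12}$, comes from $x=(0,2)$, and their symmetric difference is a third. Each of the $2n+3$ factors lies in at most two of these words, so $p(D^{(1)})\le\fl{4n/3}+1$. For $n=2,\ldots,7$ this bound equals $3,5,6,7,9,10$, while $2E_3(n)-1$ equals $3,5,7,7,9,11$. For $n\ge8$ we have $4n/3+1\le8n/5-1\le2E_3(n)-1$.

\smallskip
It remains to treat $2^{2n+1}$ runs. Put $a=E_f(n)$ and $b=E_f(n+1)$. By Lemma \ref{la5} and the cases above, every design has projectivity at most $\min(2a,2b-1)\le a+b-1$. By the same lemma, adding a row to an optimal matrix with $n$ rows gives a design of projectivity at least $2a-1$. Branching an optimal design whose matrix has $n+1$ rows gives one of projectivity at least $2b-2$. Since $\max(2a-1,2b-2)\ge a+b-1$, the bound is attained.
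\end{proof}

\end{document}
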